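\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}
\title[A short proof of non-rigidity]{A short proof of non-rigidity for the Coulomb gas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60G55, 82B05, 60D05}

\begin{abstract}
We give a short, self-contained proof of Thoma's theorem that in every dimension $d \geq 3$ there is an infinite volume Coulomb gas which is not number rigid. The main step is one application of the Cauchy--Schwarz inequality to a pair of particles. It requires no density estimates, and it shows that the only number rigid thermodynamic limit is the empty process.
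\end{abstract}

\maketitle

\section{Introduction} \label{s.intro}

Fix $d \geq 3$ and let $\g(x) = |x|^{2-d}$. The $N$-particle Coulomb gas with potential $W : \R^d \to \R$ and inverse temperature $\beta$ is the probability measure
\begin{equation} \label{e.PN}
\P_N(dX_N) = \frac{1}{\cZ} e^{-\beta \cH(X_N)} dX_N, \qquad \cH(X_N) = \sum_{i<j} \g(x_i - x_j) + \sum_{i} W(x_i),
\end{equation}
on configurations $X_N = (x_1,\ldots,x_N) \in (\R^d)^N$. Both $W$ and $\beta$ may vary with $N$. As in \cite[Proposition 1]{Tho23}, we assume that $\cZ < \infty$ and that, for some $\delta > 0$ independent of $N$,
\begin{equation} \label{e.hyp}
\Delta W \leq \delta^{-1}, \qquad \delta \leq \beta \leq \delta^{-1}.
\end{equation}
The first condition means that $W - |x|^2/(2d\delta)$ is superharmonic. We regard $X = \sum_i \delta_{x_i}$ as a random element of the Polish space of locally finite, integer valued measures on $\R^d$, with the vague topology. An {\it infinite volume Coulomb gas} is a weak limit $\P$ of the laws of $X$ along a sequence $N \to \infty$. Re-centered limits are included, since translating $W$ preserves \eqref{e.hyp}. We write $\E_N$ and $\E$ for expectation under $\P_N$ and $\P$.

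A point process is {\it number rigid} when, for every bounded Borel set $\Omega$, the count $X(\Omega)$ agrees almost surely with a measurable function of the restriction $X_{|\Omega^c}$. We prove the following.

\begin{theorem} \label{t.main}
In every dimension $d \geq 3$, and for every $\beta > 0$, there is an infinite volume Coulomb gas that is not number rigid. Moreover, no infinite volume Coulomb gas with $\P(X \neq 0) > 0$ is number rigid.
\end{theorem}

The existence statement is due to Thoma \cite[Theorem 1]{Tho23}, who proved the second statement for gases satisfying the density lower bound \eqref{e.nonvac} below. The purpose of this article is to give a simpler proof. The removal of the density assumption is a by-product.

Rigidity was introduced by Ghosh and Peres \cite{GP17}, who established it for the Ginibre ensemble. For logarithmic interactions it is now known at all temperatures: see \cite{CN18,DHLM21} for the $\mathrm{Sine}_\beta$ process and \cite{Leb24} for the two-dimensional Coulomb gas. In the other direction, Dereudre and Vasseur \cite{DV21} constructed non-rigid Riesz gases with interaction $|x|^{-s}$ for $d-1 < s < d$.

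For the Coulomb gas in $d \geq 3$, the only earlier proof we know is that of \cite{Tho23}. It selects one particle in a ball and one in a distant annulus, and it moves one of them next to the other, in whichever direction costs less energy. The entropy of the two moves is then estimated. This takes upper and lower density bounds in the annulus, as well as an overcrowding estimate for conditioned gases, obtained by adapting the multiscale iteration of \cite{Tho22}. A gas with the required density is supplied by the local laws of \cite{AS21}.

We keep Thoma's framework: we work at finite $N$, observe the exterior configuration only in a bounded region, and play a nearby particle against a distant one, using $\g \geq 0$. The difference is that we do not transport either particle to the other. We erase the interaction between the two, which makes them independent and identically distributed given the rest. By Cauchy--Schwarz, the weight of ``one near, one far'' is then at most the geometric mean of the weights of ``both near'' and ``both far''. The volume available to the far particle never appears, so there is no entropy to estimate and there are no cases to distinguish. The erased interaction is restored at bounded cost by {\it isotropic averaging}, the combination of the mean value and Jensen inequalities that originates in \cite{Leb21} and was developed in \cite{Tho22}.

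The result is an approximate log-convexity for the conditional law of the particle number. An inequality of similar shape, for the unconditioned particle number in short range systems, was used by Ginibre to bound the compressibility from below \cite{Gin67}; see also \cite[Section 3.2]{GL16}.

Let $B_R$ be the open ball of radius $R$ about the origin, and put
\[
E_n = \{X(B_R) = n\}, \qquad \cF_R = \sigma(X_{|B_R^c}).
\]
We call $R > 1$ {\it regular} if $X(\partial B_R) = 0$ holds $\P$-almost surely. All but countably many $R > 1$ are regular, because for each $k$ the law of the distance from the origin to the $k$th nearest point has at most countably many atoms. Theorem~\ref{t.main} follows from the next two propositions.

\begin{proposition} \label{p.main}
Let $\P$ be an infinite volume Coulomb gas, let $R$ be regular, and let $0 < r \leq 1$. For all $n \geq 1$ and $F \in \cF_R$,
\begin{equation} \label{e.main}
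\big( \E[ X(B_{R-r}) \one_{E_n \cap F} ] \big)^2 \leq C n(n+1)\, \P(E_{n+1} \cap F)\, \P(E_{n-1} \cap F),
\end{equation}
where $C$ depends only on $d$, $\delta$ and $r$.
\end{proposition}

\begin{proposition} \label{p.exist}
For every $\beta > 0$ there are points $z_N \in \R^d$ such that the gases with $W(x) = |x + z_N|^2$ converge along a subsequence to a simple point process with $\P(X \neq 0) > 0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Let $\P$ be a number rigid infinite volume Coulomb gas, and let $R$ be regular. For each $n \geq 1$, the event $E_n$ coincides up to a null set with some $F \in \cF_R$. For this $F$ and $r = 1$, the right side of \eqref{e.main} vanishes, so $X(B_{R-1}) = 0$ a.s.\ on $E_n$. The same is trivially true on $E_0$. Letting $R \to \infty$ gives $X = 0$ almost surely. This proves the second statement, and the first then follows from Proposition~\ref{p.exist}.
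\end{proof}

Proposition~\ref{p.exist} is not new, and much more is proved in \cite{AS21,Tho22}. In particular, Theorem~\ref{t.main} applies to the positive density limits constructed in \cite{AS21}, which are the examples used in \cite{Tho23}. We include a direct proof of Proposition~\ref{p.exist} so that the article depends on no earlier result about Coulomb gases.

Inequality \eqref{e.main} also gives information on the conditional probabilities $p_n = \P(E_n \mid \cF_R)$, where $p_{-1} = 0$.

\begin{corollary} \label{c.cond}
Let $\P$ be an infinite volume Coulomb gas.
\begin{enumerate}
\item If $R$ is regular, then almost surely either $p_0 = 1$, or $p_n > 0$ for every $n \geq 0$.
\item Suppose that
\begin{equation} \label{e.nonvac}
\limsup_{T \to \infty} \P\big(X(B_{2T} \setminus B_T) \geq \delta T^d\big) = 1.
\end{equation}
Then for each $\ep > 0$ there are $R > 1$ and $G \in \cF_R$ with $\P(G) > 1 - \ep$ such that, a.s.\ on $G$,
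\[
p_n \leq \ep + C (p_{n-1} + p_{n+1}) \quad \text{for all } n \geq 0,
\]
where $C$ depends only on $d$ and $\delta$.
\end{enumerate}
\end{corollary}

Part (1) is a Coulomb counterpart of \cite[Theorem 1.11]{DV21}. Part (2) is the quantitative statement \cite[Proposition 1]{Tho23}, with a constant that no longer depends on $\ep$. Neither part is needed for Theorem~\ref{t.main}. We do not revisit the separate absolute continuity result \cite[Theorem 2]{Tho23}.

\section{Proof of Proposition~\ref{p.main}} \label{s.main}

We prove an inequality for two labeled particles of the finite gas. We then rewrite it in terms of particle counts and let $N \to \infty$.

\subsection{Definitions and a two-particle inequality.}
Let $\nu_r$ denote the uniform probability measure on $B_r$. For every $r > 0$,
\begin{equation} \label{e.mean}
\g * \nu_r \leq \g, \qquad W * \nu_r \leq W + \delta^{-1} r^2, \qquad \g * \nu_r \leq d\, r^{2-d}.
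\end{equation}
The first two bounds follow from the mean value inequality for the superharmonic functions $\g$ and $W - |x|^2/(2d\delta)$. For the third, $\g \leq r^{2-d} + \g \one_{B_r}$ gives $\g * \nu_r \leq r^{2-d} + |B_r|^{-1} \int_{B_r} \g = (1 + \frac d2) r^{2-d}$.

\begin{lemma} \label{l.CS}
Let $N \geq 3$, let $Y = \sum_{i \geq 3} \delta_{x_i}$, and let $h$ be a measurable function of point configurations with values in $[0,1]$. For Borel sets $A, D \subset \R^d$, write $A^+ = A + B_r$, $D^+ = D + B_r$ and
\[
m(A,D) = \E_N \big[ h(Y) \one_A(x_1) \one_D(x_2) \big].
\]
Then, with $C = C(d,\delta,r)$,
\begin{equation} \label{e.CS}
m(A,D)^2 \leq C\, m(A^+,A^+)\, m(D^+,D^+).
\end{equation}
\end{lemma}

\begin{proof}
Put $U = W + \g * Y$. We have $\cH(X_N) = \widetilde{\cH}(X_N) + \g(x_1 - x_2)$, where
\[
\widetilde{\cH}(X_N) = \cH(x_3,\ldots,x_N) + U(x_1) + U(x_2).
\]
Define $\widetilde m$ like $m$, with $\widetilde{\cH}$ in place of $\cH$ and with the same constant $\cZ$:
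\[
\widetilde m(A,D) = \frac{1}{\cZ} \int \Big( \int_A e^{-\beta U} \Big) \Big( \int_D e^{-\beta U} \Big) h(Y)\, e^{-\beta \cH(x_3,\ldots,x_N)} \, dx_3 \cdots dx_N.
\]
Since $\g \geq 0$, we have $m \leq \widetilde m$. The Cauchy--Schwarz inequality in $(x_3,\ldots,x_N)$ therefore gives
\begin{equation} \label{e.CS1}
m(A,D)^2 \leq \widetilde m(A,D)^2 \leq \widetilde m(A,A)\, \widetilde m(D,D).
\end{equation}

It remains to restore the interaction. By \eqref{e.mean}, we have $U * \nu_r \leq U + \delta^{-1} r^2$ and $\g * \nu_r * \nu_r \leq d\, r^{2-d}$. Hence, with $K = 2\delta^{-1} r^2 + d\, r^{2-d}$,
\[
\iint \cH(x_1 + u, x_2 + v, x_3, \ldots, x_N)\, \nu_r(du) \nu_r(dv) \leq \widetilde{\cH}(X_N) + K.
\]
By Jensen's inequality,
\[
e^{-\beta \widetilde{\cH}(X_N)} \leq e^{\beta K} \iint e^{-\beta \cH(x_1 + u, x_2 + v, x_3, \ldots, x_N)}\, \nu_r(du) \nu_r(dv).
\]
Multiply by $\cZ^{-1} h(Y) \one_A(x_1) \one_A(x_2)$, integrate over $X_N$, and translate $x_1$ and $x_2$. This yields
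\[
\widetilde m(A,A) \leq e^{\beta K} \iint m(A + u, A + v)\, \nu_r(du) \nu_r(dv) \leq e^{\beta K} m(A^+,A^+).
\]
The same bound holds for $D$, so \eqref{e.CS1} gives \eqref{e.CS} with $C = e^{2K/\delta}$.
\end{proof}

\subsection{Counting particles and passing to the limit.}
We apply the lemma with $A$ inside $B_R$ and with $D$ the complement of a large ball. All we need to know about $D$ is that it contains $N - o(N)$ particles, which is automatic because the limit is locally finite.

\begin{proof}[Proof of Proposition~\ref{p.main}]
We first replace $\one_F$ by a function of the form
\begin{equation} \label{e.test}
f(X) = \Phi\Big( \int \varphi_1 \, dX, \ldots, \int \varphi_k \, dX \Big),
\end{equation}
where $\Phi : \R^k \to [0,1]$ is continuous and the $\varphi_j$ are continuous with compact support in $\{|x| > R\}$. Choose $S > R$ so that $B_S$ contains these supports, and set
\[
h(Y) = f(Y) \one_{\{Y(B_R) = n-1\}}, \qquad A = B_{R-r}, \qquad D = B_{S+r}^c.
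\]
Then $A^+ = B_R$ and $D^+ \subset B_S^c$.

Removing points of $B_R \cup B_S^c$ does not change $f$. So if $x_1, x_2 \in B_R \cup B_S^c$, and exactly $\ell \in \{0,1,2\}$ of them lie in $B_R$, then $h(Y) = f(X) \one_{E_{n-1+\ell}}(X)$. Summing over the $N(N-1)$ ordered pairs of labels and using exchangeability, we get
\begin{align*}
N(N-1)\, m(A,D) &= \E_N\big[ f \one_{E_n} X(A) X(D) \big], \\
N(N-1)\, m(A^+,A^+) &= n(n+1)\, \E_N\big[ f \one_{E_{n+1}} \big], \\
N(N-1)\, m(D^+,D^+) &\leq N^2\, \E_N\big[ f \one_{E_{n-1}} \big].
\end{align*}
Thus Lemma~\ref{l.CS} gives
\begin{equation} \label{e.finiteN}
\Big( \E_N\Big[ f \one_{E_n} X(A) \frac{X(D)}{N} \Big] \Big)^2 \leq C n(n+1)\, \E_N\big[ f \one_{E_{n+1}} \big]\, \E_N\big[ f \one_{E_{n-1}} \big].
\end{equation}

By Skorokhod's representation theorem, we may realize the finite gases along the convergent sequence as random measures $X^{(N)}$ that converge vaguely, almost surely, to an $X$ with law $\P$. Then almost surely:
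\begin{itemize}
\item $f(X^{(N)}) \to f(X)$, since $f$ is continuous;
\item $X^{(N)}(B_R) = X(B_R)$ for large $N$, since $R$ is regular;
\item $\liminf X^{(N)}(A) \geq X(A)$, since $A$ is open;
\item $X^{(N)}(D)/N \to 1$, since $N - X^{(N)}(D) = X^{(N)}(B_{S+r})$ stays bounded.
\end{itemize}
Fatou's lemma on the left of \eqref{e.finiteN} and bounded convergence on the right give
\begin{equation} \label{e.limit}
\big( \E[ f \one_{E_n} X(A) ] \big)^2 \leq C n(n+1)\, \E[ f \one_{E_{n+1}} ]\, \E[ f \one_{E_{n-1}} ].
\end{equation}

Since $R$ is regular, the variables $\int \varphi \, dX$ with $\varphi \in C_c(\{|x| > R\})$ generate $\cF_R$ up to null sets. So any $F \in \cF_R$ can be approximated in measure by events depending on finitely many of them. As continuous functions are dense in $L^1$ of any probability measure on $\R^k$, it follows that $\one_F$ is an $L^1(\P)$ limit of functions of the form \eqref{e.test}. Finally, $\one_{E_n} X(A) \leq n$, so \eqref{e.limit} passes to this limit and becomes \eqref{e.main}.
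\end{proof}

\section{Proof of Proposition~\ref{p.exist}} \label{s.exist}

Let $Q$ be the closed ball of diameter $1/(d+1)$ centered at the origin, and let
\[
M_N = \sup_{z \in \R^d} \E_N[X(Q + z)] \in (0,N].
\]
We bound $M_N$ above to obtain a limit point, and below to make that limit nonempty. The next lemma is a weak form of the density bounds in \cite{Tho22,Tho25}, which also come from isotropic averaging. A single averaging step is enough for it.

\begin{lemma} \label{l.density}
Under \eqref{e.hyp}, there is $C_0 = C_0(\delta)$ such that for all $N$ and $z$,
\begin{equation} \label{e.density}
\E_N\big[X(Q+z)^2\big] \leq C_0 M_N \qquad \text{and} \qquad M_N \leq C_0.
\end{equation}
The laws of $X$ under $\P_N$ are tight, and every limit point is a simple point process.
\end{lemma}

\begin{proof}
Let $\psi = \g - \g * \nu_1$ and $\Psi_i = \sum_{j \neq i} \psi(x_i - x_j)$. By \eqref{e.mean}, we have $\psi \geq \max(\g - d, 0)$ and
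\[
\int \cH(x_1 + u, x_2, \ldots, x_N)\, \nu_1(du) \leq \cH(X_N) - \Psi_1 + \delta^{-1}.
\]
Jensen's inequality gives
\[
e^{\beta \Psi_1} e^{-\beta \cH(X_N)} \leq e^{\beta/\delta} \int e^{-\beta \cH(x_1 + u, x_2, \ldots, x_N)}\, \nu_1(du).
\]
Integrate over $\{x_1 \in Q + z\}$ and multiply by $N/\cZ$. Since \eqref{e.hyp} forces $\delta \leq 1$, we have $e^{\beta \Psi_1} \geq \delta(1 + \Psi_1)$. With $C_0 = \delta^{-1} e^{1/\delta^2}$, exchangeability then yields
\begin{equation} \label{e.gain}
\E_N \Big[ \sum_{i :\, x_i \in Q + z} (1 + \Psi_i) \Big] \leq C_0 \int \E_N[X(Q + z + u)]\, \nu_1(du) \leq C_0 M_N.
\end{equation}
Any two particles in $Q + z$ satisfy $\psi(x_i - x_j) \geq (d+1)^{d-2} - d \geq 1$. The sum on the left is therefore at least $X(Q+z)^2$, which proves the first bound in \eqref{e.density}. Taking the supremum over $z$ gives $M_N^2 \leq C_0 M_N$, which proves the second.

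A family of point processes is tight if the counts $X(\Omega)$ are tight for each bounded Borel set $\Omega$ \cite[Section 11.1]{DVJ08}. So tightness follows from $M_N \leq C_0$.

To see that a limit point $\P$ is simple, fix $R$ and let $O_\eta$ be the set of configurations that give mass greater than $1$ to some open ball of diameter at most $\eta$ inside $B_R$. This set is open, and it contains every configuration with a multiple point in $B_R$. On $O_\eta$, some $x_i \in B_R$ has $\Psi_i \geq \eta^{2-d} - d$. Covering $B_R$ by finitely many translates of $Q$ and applying Markov's inequality to \eqref{e.gain}, we get $\P(O_\eta) \leq \sup_N \P_N(O_\eta) \to 0$ as $\eta \to 0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.exist}]
Take $W(x) = |x|^2$, so that \eqref{e.hyp} holds for small $\delta$, and let $L = N^{1/d}$. Given $x_2,\ldots,x_N$, the particle $x_1$ has density proportional to $e^{-\beta V}$, where $V(x) = |x|^2 + \sum_{j \geq 2} \g(x - x_j)$. By \eqref{e.mean}, we have $\int V d\nu_L \leq L^2 + d N L^{2-d} = (d+1)L^2$, so Jensen's inequality gives
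\[
\int_{\R^d} e^{-\beta V} \geq |B_L|\, e^{-\beta (d+1) L^2}.
\]
For $|x| \geq dL$ we have $V(x) \geq |x|^2 \geq \frac12 |x|^2 + (d+1)L^2$, because $d^2/2 \geq d+1$. Hence
\[
\P_N(|x_1| \geq dL) \leq \frac{1}{|B_L|} \int_{\R^d} e^{-\beta |x|^2/2}\, dx \longrightarrow 0,
\]
and $\E_N[X(B_{dL})] \geq N/2$ for large $N$. The ball $B_{dL}$ is covered by $O(N)$ translates of $Q$, so $M_N \geq c$ for large $N$, with $c = c(d) > 0$.

Choose $z_N$ with $\E_N[X(Q + z_N)] \geq M_N/2$. By Cauchy--Schwarz and \eqref{e.density},
\[
\P_N\big(X(Q + z_N) \geq 1\big) \geq \frac{(M_N/2)^2}{C_0 M_N} \geq \frac{c}{4C_0}.
\]
Translating all particles by $-z_N$ produces the gas with potential $|x + z_N|^2$. By Lemma~\ref{l.density}, these gases converge along a subsequence to a simple point process $\P$. Since $Q$ is compact, the set $\{X(Q) \geq 1\}$ is closed, and so $\P(X(Q) \geq 1) \geq c/(4C_0) > 0$.
\end{proof}

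\section{Proof of Corollary~\ref{c.cond}} \label{s.cond}

For (1), fix $n \geq 1$ and let $F$ be either $\{p_{n-1} = 0\}$ or $\{p_{n+1} = 0\}$. The right side of \eqref{e.main} vanishes for every $r$. Letting $r \to 0$ gives $\P(E_n \cap F) = 0$, that is, $p_n = 0$ a.s.\ on $F$. Thus, almost surely, $p_n > 0$ implies both $p_{n-1} > 0$ and $p_{n+1} > 0$ for each $n \geq 1$. The claim follows by induction.

For (2), let $R$ be regular and put $\theta = X(B_R \setminus B_{R-1})/X(B_R)$, with $\theta = 1$ on $E_0$. On $E_n$ we have $X(B_{R-1}) = n(1 - \theta)$. For $n \geq 1$, we use \eqref{e.main} with $r = 1$, the bound $n(n+1) \leq 2n^2$, and the arithmetic--geometric mean inequality to obtain
\[
\E[(1 - \theta) \one_{E_n \cap F}] \leq C \big( \P(E_{n-1} \cap F) + \P(E_{n+1} \cap F) \big), \qquad C = C(d,\delta).
\]
For $n = 0$ the left side is zero. Since $F \in \cF_R$ is arbitrary, almost surely
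\begin{equation} \label{e.theta}
p_n \leq \E[\theta \mid \cF_R] + C(p_{n-1} + p_{n+1}) \quad \text{for all } n \geq 0.
\end{equation}

By \eqref{e.density} and lower semicontinuity, each translate of the interior of $Q$ contains at most $C_0$ points on average under $\P$. Hence $\E[X(B_R \setminus B_{R-1})] \leq C_1 R^{d-1}$ with $C_1 = C_1(d,\delta)$. For $T \geq 1$ and a regular $R \in [2T,3T]$, this gives
\[
\E[\theta] \leq \P\big(X(B_{2T} \setminus B_T) < \delta T^d\big) + \frac{C_1 (3T)^{d-1}}{\delta T^d}.
\]
By \eqref{e.nonvac}, we can choose $T$ so that the right side is less than $\ep^2$. Markov's inequality shows that $G = \{\E[\theta \mid \cF_R] \leq \ep\}$ has probability greater than $1 - \ep$, and on $G$ the desired bound follows from \eqref{e.theta}. \qed

\end{document}
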